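\documentclass[11pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\TT{{\rm TT}}
\def\tp{{\rm tt}}
\def\TF{{\rm TF}}
\def\rmd{{\rm d}}
\def\vv{\vec v}
\def\scrip{\mathcal{I}^{+}}
\def\Lie{\mathcal{L}}
\def\J{\mathcal{J}}

\begin{document}

\title{On the difference between the two notions of transverse traceless modes\\ at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Transverse-Traceless part $h^{\TT}_{ij}$ of a metric perturbation is non-local in space, while the projection $h^{\tp}_{ij}$ used to calculate wave forms is local. Ashtekar and Bonga showed that at null infinity their radiative modes differ by some time-independent function. We determine the difference. In linearized gravity, for sources that break up into finitely many clusters or have non-negative pressures, we prove that $r(h^{\TT}_{ij}-h^{\tp}_{ij})$ has a limit and give all its components in closed form. The limit depends only on the final distribution of energy in velocity space and vanishes for spatially bounded sources. Its radiative part is a supertranslation. The dominant energy condition alone guarantees neither this property nor the existence of the limit. The same formula holds for small vacuum solutions of the full Einstein equations, where the two sets of radiative modes agree if and only if the non-linear memory vanishes. Finally, we find the difference between the two fluxes of angular momentum. For slow, small-angle scattering the TT modes give one eighth of the known mechanical loss.
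\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Gravitational wave forms are now calculated to an accuracy at which their zero-frequency part matters. Memory has become an observational target, and in relativistic scattering a constant added to the wave form changes the computed loss of angular momentum at leading order \cite{damour,vv}. Such constants depend on how the radiative modes are extracted from the metric, and two methods are in common use. For a unit vector $n$, set
\be P_{ij}(n)=\delta_{ij}-n_in_j,\qquad \Lambda_{ij}{}^{kl}(n)=P_{(i}{}^{k}P_{j)}{}^{l}-\tfrac12P_{ij}P^{kl}. \ee
The first method applies $\Lambda(\hat k)$ to the spatial Fourier transform of the perturbation $h_{ij}$. The result, $h^{\TT}_{ij}$, is gauge invariant and is the basic variable in Hamiltonian methods and in cosmology. The second applies $\Lambda(n)$, with $n=x/r$, point by point to the retarded solution in the Lorenz gauge. The result, $h^{\tp}_{ij}$, is the one used for isolated systems.

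R\'acz \cite{racz}, and Ashtekar and Bonga \cite{ab}, pointed out that the two are inequivalent. Ashtekar and Bonga compared them at future null infinity $\scrip$ in linearized gravity. Assuming expansions in powers of $1/r$, they showed that the radiative modes differ by a function $f$ of the angles alone, and that the other components of $h^{\TT}_{ij}$ are time-independent at leading order. Their method does not give $f$. It also does not decide whether $f$ has electric parity, as it does in Maxwell theory. Finally, they expected that in the presence of sources only the TT approach would yield the correct flux of angular momentum.

Here we address all three issues. We assume no asymptotic expansion, and we allow the source to fly apart, even at the speed of light. Let $\rmd E(\vv)$ be the energy that ultimately moves with velocity $\vv$. Our main result is
\be \label{main} \lim_{\scrip}\ r\,\big(h^{\TT}_{ij}-h^{\tp}_{ij}\big)=\int \rmd E(\vv)\;F_{ij}(n,\vv), \ee
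where $F_{ij}$ is the algebraic function given in (\ref{FAB})--(\ref{Fnn}). We will establish the following.
\begin{itemize}
\item In linearized gravity, (\ref{main}) holds for sources that break up into finitely many clusters, and for matter with non-negative pressures. For the spatially bounded sources considered in \cite{ab}, the right side is zero.
\item The radiative part of (\ref{main}) is a supertranslation. If there are finitely many clusters, it determines the energy and velocity of each one that does not end at rest.
\item There are sources obeying the dominant energy condition for which the difference has magnetic parity, and others for which it has no limit.
\item Equation (\ref{main}) holds for small vacuum solutions of the full Einstein equations, with $\rmd E$ the energy carried off by gravitational waves.
\item The two fluxes of angular momentum differ by an explicit term. In the simplest scattering problem it is the tt flux that gives the mechanical loss.
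\end{itemize}

Section \ref{s2} develops the method in Maxwell theory, in a form that carries over to gravity. Section \ref{s3} treats linearized gravity and section \ref{s4} the non-linear theory. Section \ref{s5} contains a summary and some remarks. The explicit calculations are in Appendix \ref{a1}.

We use signature $-,+,+,+$, set the speed of light to $1$, and write $u=t-r$. Indices $a,b$ refer to space-time, $i,j$ to Cartesian coordinates in space, and $A,B$ to the unit sphere $S$. The derivative operator on $S$ is $D_A$, and TF denotes the trace-free part on $S$. By $\lim_{\scrip}$ we mean the limit $r\to\infty$ at $t=r+u$, where $u$ is fixed or, more generally, $u/r\to0$. Unless stated otherwise, the limit is taken after integration against a smooth test field on $S$, so in particular it holds multipole by multipole.

Several earlier results are close to ours. Frenkel and R\'acz \cite{fr} showed in examples that the two transverse vector potentials of a point charge differ at order $1/r$ when its motion is unbounded. Chu and Liu \cite{cl} found the Green's function for $h^{\TT}_{ij}$, showed that it is acausal, and concluded that the two notions agree in the far zone at non-zero frequency. Equation (\ref{main}) is what remains at zero frequency. The Transverse potential of a uniformly moving charge is known \cite{hnizdo}, and so is the TT field of a uniformly moving mass \cite{lsb}. What we add is the reduction of general radiating sources to these special ones, the resulting formula at $\scrip$, and its consequences.

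\section{Maxwell Theory}
\label{s2}

We proceed in three steps. We first derive an identity that relates the two notions on any sphere. We then apply it to retarded fields, and finally evaluate the result.

\subsection{An exact identity}
\label{s2.1}

Write $\Pi=1-\nabla\Delta^{-1}\nabla\cdot$ for the non-local projection and $\Pi(n)=P(n)$ for the local one. Then $A^{\rm T}=\Pi\vec A$ and $A^{\rm t}=\Pi(n)\vec A$. Since potentials fall off only as $1/r$, we should specify how $\Pi$ acts on them. If $\psi$ is smooth with compact support, then $\Pi\psi=O(|x|^{-3})$. Hence, for any field $X$ with
\be \label{norm} \|X\|:=\int |X(x)|\,(1+|x|)^{-3}\,\rmd^3x<\infty, \ee
we can define $\Pi X$ by $\int\psi\cdot\Pi X=\int X\cdot\Pi\psi$. This extends the usual definition in momentum space, and $\Pi X$ is smooth wherever $X$ is.

Let $\varphi$ be a smooth field on $S$, not necessarily tangential, and put $\delta_S=\delta(|y|-1)$. The single layer potential $\Delta^{-1}(\varphi\delta_S)$ is continuous and is smooth up to $S$ from either side. Its radial derivative jumps by $\varphi$ across $S$. (These classical facts can be seen by expanding $\varphi$ in spherical harmonics.) Therefore $\partial_i\partial_j\Delta^{-1}(\varphi\delta_S)$ equals $n_in_j\varphi\,\delta_S$ plus a bounded function, and
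\be \label{jump} \Pi(\varphi\,\delta_S)=\big(\Pi(n)\varphi\big)\,\delta_S+W_\varphi,\qquad |W_\varphi(y)|\le {\rm const}\,(1+|y|)^{-3}, \ee
with $W_\varphi$ continuous away from $S$. By mollification, we may use $\varphi\delta_S$ as the test field $\psi$ for any field that is smooth near $S$. Doing so for $y\mapsto rX(ry)$ gives
\be \label{identity} r\oint\varphi\cdot\big[\Pi X-\Pi(n)X\big](rn)\,\rmd^2n=\int W_\varphi(y)\cdot rX(ry)\,\rmd^3y. \ee

This identity is exact and uses no field equation. Since dilations act continuously in the norm (\ref{norm}) and $r/t\to1$, it has an immediate consequence. \emph{If $tX(t,ty)$ converges in this norm to $H(y)$ as $t\to\infty$, then the left side of (\ref{identity}) has the limit $\int W_\varphi\cdot H$ at $\scrip$.} A pulse of radiation occupies a shell of rescaled thickness $O(1/t)$ and does not contribute to $H$. This explains why the difference is independent of $u$.

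We need one more property of $\Pi$. Let $G_\tau(z)=\delta(|z|-\tau)/\tau$. By Newton's shell theorem, $\Delta^{-1}G_\tau=-\tau/\max(\tau,|z|)$. Therefore
\be \label{shell} \Pi G_\tau=\Pi(\hat z)\,G_\tau+\theta(|z|-\tau)\,K(\tau,z), \ee
where $K$ is an odd polynomial in $\tau$, smooth for $z\ne0$, and jointly homogeneous of degree $-2$. Explicitly, $K_{ij}=\tau\,\partial_i\partial_j|z|^{-1}$. This is the acausal Green's function discussed in \cite{jackson,cl}. Note that it vanishes inside the shell.

\subsection{The limit to null infinity}
\label{s2.2}

Consider the retarded field of a source $\sigma$,
\be \label{ret} X(t,x)=\int\frac{\sigma(t-|x-y|,y)}{|x-y|}\,\rmd^3y=\int_0^\infty\rmd\tau\;G_\tau*\sigma(t-\tau), \ee
where $*$ is spatial convolution. For the Lorenz gauge potential, $X=\vec A$ and $\sigma=\vec j$. We make three assumptions.
\begin{itemize}
\item[(S1)] $\sigma$ is smooth, and $\int|\sigma(t,x)|\,\rmd^3x$ is bounded in $t$.
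\item[(S2)] The support of $\sigma$ lies in $|x|\le r_0+t$ for $t\ge0$, and in $|x|\le r_0+v_0|t|$ for $t\le0$, where $v_0<1$.
\item[(S3)] There is a finite measure $\rmd\sigma(\vv)$ on the closed ball $|\vv|\le1$ such that
\be r^3\sigma(rs,ry)\ \to\ \int\rmd\sigma(\vv)\,\delta^3(y-s\vv)\qquad(r\to\infty), \ee
when integrated against continuous functions of $(s,y)$ with compact support in $s>0$.
\end{itemize}
Condition (S2) excludes incoming, but not outgoing, massless matter. Condition (S3) says that on the largest scales the source streams freely at late times.

For large $\tau$, the field $G_\tau*\sigma(t-\tau)$ has $L^1$ norm $O(\tau)$ and is supported at distances greater than $(1-v_0)\tau/2$ from the origin. Hence the $\tau$ integral in (\ref{ret}) converges absolutely in the norm (\ref{norm}), and we may interchange integrals. Put $t=r+u$ and $\sigma_r(s,y)=r^3\sigma(u+rs,ry)$. Then (\ref{identity}) becomes
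\be \label{Psi} r\oint\varphi\cdot\big[\Pi X-\Pi(n)X\big]\,\rmd^2n=\int_{s<1}\Psi_\varphi\cdot\sigma_r\;\rmd s\,\rmd^3y, \ee
where
\be \Psi_\varphi(s,y)=(G_{1-s}*W_\varphi)(y)=(1-s)\oint W_\varphi\big(y+(1-s)m\big)\,\rmd^2m . \ee
This kernel has three properties.
\begin{itemize}
\item It is bounded by a constant times $1-s$, because $W_\varphi$ is bounded.
\item It is continuous except at $(s,y)=(0,0)$. Indeed, at any other point the sphere of integration meets $S$ in a set of zero area, and dominated convergence applies.
\item It vanishes for $|y|<-s$. There, the sphere of radius $1-s$ about $y$ strictly encloses $S$. So the $\delta_S$ term of (\ref{jump}) does not contribute, and $\Psi_\varphi=G_{1-s}*\Pi(\varphi\delta_S)=(\Pi G_{1-s})*(\varphi\delta_S)$. This is zero by (\ref{shell}).
\end{itemize}
Now fix $\epsilon>0$. By (S2), $\sigma_r$ is supported in $|y|\le\max(s,-v_0s)+(r_0+|u|)/r$. For large $r$ the region $s<-\epsilon$ therefore contributes nothing to (\ref{Psi}). By (S1), the slab $|s|\le2\epsilon$ contributes $O(\epsilon)$, uniformly in $r$. On $s\ge\epsilon$ the kernel, extended by zero to $s>1$, is continuous. So after a continuous cutoff (S3) applies, the shift of $s$ by $u/r$ being harmless. Letting $\epsilon\to0$, we obtain
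\be \label{limit} \lim_{\scrip}\ r\oint\varphi\cdot\big[\Pi X-\Pi(n)X\big]\,\rmd^2n=\int\rmd\sigma(\vv)\cdot\int_0^1\Psi_\varphi(s,s\vv)\,\rmd s. \ee

To evaluate the last integral, let $v=|\vv|<1$ and consider the point source $\sigma_0\,\delta^3(y-s\vv)$ for all real $s$, with $\sigma_0$ constant. At $t=1$ its retarded field is $\sigma_0U$, where
\be U(x)=\big[(1-v^2)|z|^2+(\vv\cdot z)^2\big]^{-1/2},\qquad z=x-\vv. \ee
Apply (\ref{Psi}) to this field with $r=1$ and $u=0$. The half line $s<0$ lies in the region where $\Psi_\varphi$ vanishes, so
\be \label{ray} \sigma_0\cdot\int_0^1\Psi_\varphi(s,s\vv)\,\rmd s=\oint\varphi\cdot\big[\Pi(\sigma_0U)-\Pi(n)\sigma_0U\big](n)\,\rmd^2n. \ee
The left side is continuous in $\vv$ on the closed ball, so the case $v=1$ follows by taking a limit. Thus, \emph{each outgoing element of the source contributes to the difference at $\scrip$ exactly as if it had always been in uniform motion.}

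If nothing escapes at the speed of light, the convergence is stronger. Suppose that the support lies in $|x|\le r_0+v_0|t|$ for all $t$, and let $u$ be bounded. By (\ref{shell}), with $z=x-y$,
\be \Pi X(t,x)=\int\Pi(\hat z)\,\frac{\sigma(t-|z|,y)}{|z|}\,\rmd^3y+\int_0^\infty\!\rmd\tau\int_{|z|>\tau}K(\tau,z)\,\sigma(t-\tau,y)\,\rmd^3y. \ee
In the first term the source is sampled on a fixed compact set, so this term is $\Pi(n)X+O(r^{-2})$. After multiplication by $r$, the second term is the integral of $K(1-s,n-y)\,\sigma_r(s,y)$ over $s<1$, $|n-y|>1-s$. On the support of $\sigma_r$ and for large $r$, the last inequality holds if $s>\epsilon$ and fails if $s<-\epsilon$. Moreover $|n-y|\ge(1-v_0)/2$ for $-\epsilon\le s\le1$, so that $K$ is bounded and uniformly continuous in $(s,y,n)$. The previous argument therefore applies without smearing. \emph{For such sources the limit is uniform in $n$ and on bounded intervals of $u$.}

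\subsection{$A^{\rm T}$ versus $A^{\rm t}$}
\label{s2.3}

Let $\rmd Q(\vv)$ be the charge that ultimately moves with velocity $\vv$, so that $\rmd\sigma=\vv\,\rmd Q$. We use the abbreviations
\be \label{abbr} R=|n-\vv|,\qquad \rho=1-n\cdot\vv,\qquad N=R+\rho,\qquad c=n\cdot\vv/v. \ee
The right side of (\ref{ray}) is evaluated in Appendix \ref{a1}. The result is
\be \label{maxwell} \lim_{\scrip}\ r\,\big(A^{\rm T}-A^{\rm t}\big)=\int\rmd Q(\vv)\,\Big[\Big(\frac1R-1\Big)n-D\lambda\Big],\qquad \lambda=\sum_{\ell\ge0}\frac{v^\ell}{\ell+1}\,P_\ell(c), \ee
where $P_\ell$ are the Legendre polynomials. The radiative modes thus differ by an angle-dependent gauge transformation that is fixed by the outgoing charges.

\emph{Remark:} For a uniformly moving unit charge, the radial term in (\ref{maxwell}) agrees with the value quoted in \cite{ab}. The tangential part of $rA^{\rm T}$ is $v_A[1/\rho-1/(RN)]$, and not zero as listed there. For small $v$ it reduces to the Darwin value $v_A/2$.

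\section{Linearized Gravity}
\label{s3}

We first check that section \ref{s2} applies, and show that for large classes of sources (S3) follows from conservation laws. We then give the difference and its properties. The last two parts discuss counterexamples and angular momentum.

\subsection{Asymptotic behavior of sources}
\label{s3.1}

Up to a pure trace, which both projections remove, the retarded $h_{ij}$ in the Lorenz gauge is (\ref{ret}) with $\sigma=4G\,T_{ij}$. The operator $\Pi$ is now $\Lambda(\hat k)$, which contains $\partial^4\Delta^{-2}$ as well as $\partial^2\Delta^{-1}$. The potential $\Delta^{-2}(\varphi\delta_S)=-\frac1{8\pi}\oint|y-n|\,\varphi\,\rmd^2n$ is $C^2$ and smooth up to $S$ from either side, and its third radial derivative jumps by $\varphi$. Its fourth derivatives therefore equal $n_in_jn_kn_l\,\varphi\delta_S$ plus a bounded function. So (\ref{jump}) holds with $\Pi(n)=\Lambda(n)$. Also, $\Delta^{-2}G_\tau$ equals $-\tau|z|/2-\tau^3/(6|z|)$ outside the shell and is a quadratic polynomial inside. So (\ref{shell}) holds too. Hence sections \ref{s2.1} and \ref{s2.2} apply without change.

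Let $T^{ab}$ be conserved and satisfy (S1) and (S2). The bound in (S1) is automatic under the dominant energy condition. We call the source \emph{asymptotically free} if, in the sense of (S3),
\be \label{free} r^3T^{ab}(rs,ry)\ \to\ \int\rmd E(\vv)\;v^av^b\,\delta^3(y-s\vv),\qquad v^a=(1,\vv). \ee
We now show that two classes of sources have this property.

\subsubsection{Finitely many clusters}

Suppose that as $t\to\infty$ the support lies within a distance $o(t)$ of finitely many lines $x=t\vv_I$. The internal dynamics of each cluster is arbitrary. At late times the clusters are disjoint, so each is separately conserved and has a constant energy $E_I$. For a single cluster, conservation gives
\be \frac{\rmd}{\rmd t}\int T^{0b}\,(x^i-tv_I^i)\,\rmd^3x=\int\big(T^{ib}-v_I^i\,T^{0b}\big)\,\rmd^3x. \ee
The integral on the left is $o(t)$. Hence the right side tends to zero when averaged against a smooth function of $s=t/r$. Taking $b=0$ and then $b=j$, we see that $\int T^{ab}\rmd^3x$ tends to $E_Iv_I^av_I^b$ in this averaged sense. Since the rescaled support shrinks to the line and (S1) holds, we obtain (\ref{free}) with $\rmd E=\sum_IE_I\,\delta^3(\vv-\vv_I)\,\rmd^3v$.

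\subsubsection{Non-negative pressures}

Suppose instead that $T^{ab}\omega_a\omega_b\ge0$ for all covectors $\omega_a$. This holds for kinetic matter, massive or massless, and for perfect fluids with non-negative density and pressure. We adapt a convexity argument familiar from $N$-body scattering \cite{der}. For $t\ge1$ put $\vv=x/t$ and
\be w^i=T^{0i}-v^iT^{00},\qquad S^{ij}=T^{ij}-2v^{(i}T^{j)0}+v^iv^jT^{00}. \ee
Then $S^{ij}$ is non-negative, and $|w|^2\le T^{00}S^i{}_i$ by the Cauchy--Schwarz inequality. For a smooth function $g(\vv)$, let
\be I_g(t)=\int T^{0a}\,\partial_a\big[t\,g(x/t)\big]\,\rmd^3x=\int\big(T^{00}g+w^ig_{,i}\big)\,\rmd^3x, \ee
where commas denote derivatives with respect to $\vv$. This quantity is bounded, and conservation gives
\be \frac{\rmd I_g}{\rmd t}=\frac1t\int S^{ij}g_{,ij}\,\rmd^3x. \ee
The choice $g=v^2/2$ shows that $\int_1^\infty t^{-1}\rmd t\int S^i{}_i\,\rmd^3x$ is finite. It follows that every $I_g$ has a limit. It also follows that the averages of $\int|S|\,\rmd^3x$ and $\int|w|\,\rmd^3x$ over $\epsilon r\le t\le r/\epsilon$ tend to zero as $r\to\infty$. So, in the averaged sense, $\int T^{00}g\,\rmd^3x$ tends to $\lim I_g$. This positive functional of $g$ defines the measure $\rmd E$, which is supported in $v\le1$ by (S2). Finally, $T^{ab}-T^{00}v^av^b$ is linear in $w^i$ and $S^{ij}$ with bounded coefficients, and (\ref{free}) follows.

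\subsection{$h^{\TT}_{ij}$ versus $h^{\tp}_{ij}$}
\label{s3.2}

For an asymptotically free source, $\rmd\sigma_{ij}=4G\,v_iv_j\,\rmd E$. Equations (\ref{limit}) and (\ref{ray}) then give (\ref{main}), with $F_{ij}=4G\,[\Pi-\Lambda(n)](v_iv_jU)$ evaluated on $S$. In the notation (\ref{abbr}), Appendix \ref{a1} yields
\begin{align}
F^{\TF}_{AB}&=-G\,(v_Av_B)^{\TF}\Big[\frac8{RN}+\frac{2(1+v^2)}{RN^2}-\frac1{R^3}\Big],\label{FAB}\\
F_{nA}&=G\,v_A\Big[\frac{2(1-v^2)}{RN}+\frac{4\,n\cdot\vv}{N}-\frac{\rho}{R^3}\Big],\label{FnA}\\
F_{nn}&=-F_A{}^A=G\Big[\frac{2v^2}R-v_Av^A\Big(\frac4N+\frac1{R^3}\Big)\Big].\label{Fnn}
\end{align}
Since $|v_A|\le R$, $\rho\le R\le N$ and $1-v^2\le2R$, every component is $O(1/R)$. Hence $F_{ij}$ is continuous as a map from the closed ball to $L^1(S)$, and these formulas also hold for $v=1$.

The radiative part of (\ref{main}), $f_{AB}=\int\rmd E\,F^{\TF}_{AB}$, is the function $f$ of \cite{ab}. Appendix \ref{a1} also shows that
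\be \label{alpha} f_{AB}=-2\,(D_AD_B\alpha)^{\TF},\qquad \alpha(n)=G\int\rmd E(\vv)\sum_{\ell\ge2}a_\ell(v)\,P_\ell(c), \ee
where $a_\ell(v)=v^\ell\,[\,p_\ell-(1-v^2)\,q_\ell\,]$ and
\be \label{pq} p_\ell=\frac{2\,(3\ell^3+17\ell^2+23\ell+12)}{\ell(\ell+1)(\ell+2)(2\ell-1)(2\ell+3)},\qquad q_\ell=\frac{\ell(\ell-1)}{2(\ell+1)(\ell+2)(2\ell+3)}. \ee
The series converges uniformly, because $a_\ell=O(\ell^{-2})$ uniformly in $v\le1$.

Collecting these results, \emph{for every conserved, asymptotically free source satisfying (S1) and (S2), the limit (\ref{main}) exists, is independent of $u$, and is given by (\ref{FAB})--(\ref{Fnn}).} This has three consequences.
\begin{itemize}
\item \emph{For spatially bounded sources the two notions coincide at $\scrip$.} Such a source is a single cluster with $\vv=0$, and $F_{ij}(n,0)=0$. Not only $f_{AB}$ but all the additional components of $rh^{\TT}_{ij}$ vanish in the limit. For these sources, the Coulombic information discussed in \cite{ab} is absent from the $1/r$ part of $h^{\TT}_{ij}$. It resides in the other gauge invariant potentials.

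\item \emph{The radiative modes differ by a supertranslation.} Indeed, (\ref{alpha}) is the shift of the asymptotic shear under the supertranslation $\alpha$. In particular, $f_{AB}$ is purely electric.

\item \emph{For finitely many clusters, $f_{AB}$ determines $\rmd E$ away from $\vv=0$.} To see this, suppose that a finite combination of distinct non-zero velocities, with non-zero weights $E_I$ of either sign, gives $\alpha=0$. Let $\vv_1$ have the largest speed $v$, and let $E_1'$ be the weight, possibly zero, at $-\vv_1$. For large $\ell$, we have $a_\ell(v)\sim-(1-v^2)v^\ell/(4\ell)$ if $v<1$, and $a_\ell(1)\sim3/(2\ell^2)$. Evaluate the $\ell$-th multipole of $\alpha$ at $n=\vv_1/v$ and divide by $G\,a_\ell(v)$. Slower clusters contribute exponentially little, and $P_\ell(c)\to0$ for $|c|<1$. Hence $E_1+(-1)^\ell E_1'\to0$, so that $E_1=0$, a contradiction. In particular, if all energies are positive, $f_{AB}$ vanishes only when every cluster ends at rest.
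\end{itemize}

\subsection{Sources that are not asymptotically free}
\label{s3.3}

The dominant energy condition cannot replace (\ref{free}). Our examples use shear stresses that persist on the scale $|x|\sim t$, as do the sources of magnetic memory found by Satishchandran and Wald \cite{sw}.

Let $\beta=t^{-1}\beta_0(x/t)$, where $\beta_0$ is smooth, spherically symmetric, supported in the ball of radius $1/4$, and has unit integral. Then $\int\beta\,\rmd^3x=t^2$. Let $M_{ij}\neq0$ be a constant symmetric trace-free matrix. Let $\kappa(t)$ be a smooth function that vanishes for $t\le1$ and equals either $1$ or $\cos\log t$ for $t\ge2$. Set
\be B_{ij}=\kappa\,\epsilon_{kl(i}M_{j)l}\,\partial_k\beta,\qquad \tilde T^{00}=0,\quad \tilde T^{0i}=-\partial_jB_{ij},\quad \tilde T^{ij}=\partial_tB_{ij}. \ee
The tensor $B_{ij}$ is trace-free, and $\partial_jB_{ij}=\frac12\kappa Z_i\beta$, where $Z_i=\epsilon_{ikl}M_{lm}\partial_k\partial_m$. Hence $\partial_i\partial_jB_{ij}=0$, and $\tilde T^{ab}$ is conserved. It is $O(t^{-3})$ and supported in $|x|\le t/4$.

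Now add a spherically symmetric collisionless gas with speeds at most $3/4$. Take its initial distribution to be smooth, of compact support, and positive for $|x|\le1$, $v\le1/2$. On the support of $\tilde T^{ab}$ its energy density is at least ${\rm const}/t^3$. It satisfies $T^{ab}k_ak'_b\ge T^{00}/16$ for future causal vectors with $k^0=k'^0=1$. So for small $M_{ij}$ the sum obeys the dominant energy condition, as well as (S1) and (S2). By symmetry, the gas contributes to neither $h^{\TT}_{ij}$ nor $h^{\tp}_{ij}$.

Take $u\le0$. The field point is then space-like separated from the support of $\tilde T^{ab}$, so $h^{\tp}_{ij}=0$. On the other hand, $\Pi B_{ij}=B_{ij}-\partial_{(i}Z_{j)}\Delta^{-1}(\kappa\beta)$. Inserting this in (\ref{ret}), applying Newton's theorem, and integrating by parts in time, we find
\be h^{\TT}_{ij}=4G\,\Big(\int_1^t\kappa(t')\,t'^2\,\rmd t'\Big)\ \partial_{(i}Z_{j)}\frac1{|x|},\qquad Z\frac1{|x|}=\frac{3\,x\times Mx}{|x|^5}. \ee
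On $S$ the last vector field is $\frac32\,n\times D(n\cdot Mn)$, a magnetic $\ell=2$ harmonic. The trace-free part of its symmetrized derivative is non-zero. \emph{If $\kappa=1$ at late times, the radiative modes of the two fields therefore differ by a non-zero tensor of magnetic parity.} If $\kappa=\cos\log t$, then $r^{-3}\int_1^t\kappa\,t'^2\rmd t'={\rm Re}\,[r^{i}/(3+i)]+o(1)$, and \emph{$rh^{\TT}_{ij}$ has no limit at $\scrip$.}

\subsection{Flux of angular momentum}
\label{s3.4}

Consider a source made of bodies that move uniformly outside a finite interval of time. Let $C_{AB}(u,n)$ be the limit of $rh^{\tp}_{AB}$. Its final and initial values are \cite{bt}
\be C^\pm_{AB}=4G\sum_{\rm out/in}\frac{E_I\,(v_{IA}v_{IB})^{\TF}}{1-n\cdot\vv_I}. \ee
The standard total flux of angular momentum about an axis is \cite{thorne,as}
\be \J[C]=-\frac1{32\pi G}\int\rmd u\oint\dot C^{AB}\,\Lie C_{AB}\,\rmd^2n, \ee
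where $\Lie$ is the Lie derivative along the rotation. Bonga and Poisson \cite{bp} showed that no Coulombic term has to be added in a Bondi frame. The flux does, however, depend on the frame. The TT modes are $C+f$, and therefore
\be \label{dJ} \J[C+f]-\J[C]=-\frac1{32\pi G}\oint\big(C^+-C^-\big)^{AB}\,\Lie f_{AB}\,\rmd^2n. \ee
With (\ref{FAB}), this expresses the discrepancy through the initial and final momenta alone.

As an example, take two slow bodies in their center of mass frame, with reduced mass $\mu$. Suppose that their relative velocity $V^-$ is rotated into $V^+$ through an angle $\vartheta$ about the axis. To leading order in the speed $V$, we have $C^\pm_{AB}=4G\mu\,(V^\pm_AV^\pm_B)^{\TF}$. The bracket in (\ref{FAB}) tends to $7/2$ as $v\to0$, so
\be f_{AB}=-\tfrac78\,C^+_{AB}. \ee
Next, $\oint C^-\cdot C^+\,\rmd^2n=16G^2\mu^2\,\frac{8\pi}5V^4(\cos^2\vartheta-\frac13)$, and $\Lie C^+=-\partial_\vartheta C^+$. Using also the antisymmetry of $\Lie$, we find
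\begin{align}
\J[C]&=\J[C-C^-]+\tfrac45\,G\mu^2V^4\sin2\vartheta,\\
\J[C+f]&=\J[C-C^-]+\tfrac1{10}\,G\mu^2V^4\sin2\vartheta.
\end{align}
For a weak force the common term $\J[C-C^-]$ is quadratic in the force. \emph{To first order in the deflection, the TT flux is one eighth of the tt flux.}

We can compare this with known results for gravitational scattering at order $G^2$, where only the linearized value of $f_{AB}$ enters. For impact parameter $b_0$, put $\vartheta=2G(m_1+m_2)/(b_0V^2)$ and $J=\mu b_0V$. Then $\J[C]/J=\frac{16}5G^2m_1m_2V/b_0^2$, which is the known loss of mechanical angular momentum \cite{dd,damour}. The flux $\J[C-C^-]$ in the canonical Bondi frame vanishes at this order \cite{vv}. The TT modes give the coefficient $\frac25$, which matches neither. Thus both accepted notions of the flux are obtained from the tt modes alone, contrary to the expectation expressed in \cite{ab}.

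\section{Full General Relativity}
\label{s4}

Because (\ref{identity}) uses no field equation, it also applies to the non-linear theory. Consider the global vacuum solutions that Lindblad and Rodnianski \cite{lr} constructed in wave coordinates. Their data are smooth, small in a weighted Sobolev norm, and agree with Schwarzschild data of mass $M$ up to terms that decay faster by a positive power of $r$. Put $h_{ij}=g_{ij}-\delta_{ij}$ and define $h^{\TT}_{ij}$ and $h^{\tp}_{ij}$ as before. Both depend only on the trace-free part $\hat h_{ij}$.

Lindblad \cite{lindblad} determined the asymptotics of these solutions. We use three consequences of his theorems, written in our normalization, with $u_*=t-r-2GM\log(1+r)$. The rest of the paper does not depend on them.
\begin{itemize}
\item[(L1)] At fixed $u_*$, the field $rh^{\tp}_{AB}$ has a limit $C_{AB}(u_*,n)$. The radiated energy per solid angle, $\mathcal E(n)=\frac1{32\pi G}\int\dot C_{AB}\dot C^{AB}\rmd u_*$, is bounded.
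\item[(L2)] For $t\ge0$,
\be (1+t+r)\,|\hat h_{ij}|\le{\rm const}\,\Big(1+\Big|\log\frac{1+t+r}{1+|u_*|}\Big|\Big). \ee
\item[(L3)] For $|y|\ne1$, the field $t\,\hat h_{ij}(t,ty)$ converges as $t\to\infty$ to the trace-free part of
\be H_{ij}(y)=4G\,\theta(1-|y|)\oint\frac{\mathcal E(m)\,m_im_j}{1-m\cdot y}\,\rmd^2m. \ee
\end{itemize}
By (L2), the fields $t\,\hat h_{ij}(t,ty)$ are bounded in $L^2$ on $|y|\le2$, and are uniformly $O(1/|y|)$ outside. So the convergence in (L3) also holds in the norm (\ref{norm}). At fixed $u_*$ we have $u=O(\log r)$, which our limits allow. By section \ref{s2.1}, the smeared difference therefore tends to $\int W_\varphi\cdot H$. (The trace of $H$ drops out because $W_\varphi$ is trace-free.)

Now $\theta(1-|y|)/(1-m\cdot y)$ is the retarded field at $t=1$ of the source $\theta(s)\,\delta^3(y-sm)$. Hence $\int W_\varphi\cdot H$ is the right side of (\ref{limit}) with $\rmd\sigma_{ij}=4G\,m_im_j\,\mathcal E(m)\,\rmd^2m$. We conclude that \emph{in these space-times}
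\be \label{nonlinear} \lim_{\scrip}\ r\,\big(h^{\TT}_{ij}-h^{\tp}_{ij}\big)=\oint\mathcal E(m)\,F_{ij}(n,m)\,\rmd^2m. \ee

Let us compare this with the non-linear memory \cite{memory},
\be \mathcal M_{AB}(n)=4G\oint\mathcal E(m)\,\frac{(m_Am_B)^{\TF}}{1-n\cdot m}\,\rmd^2m. \ee
With $c=n\cdot m$ we have $(D_AD_BP_\ell)^{\TF}=(m_Am_B)^{\TF}P_\ell''(c)$. The $P''_\ell$ are orthogonal with weight $(1-c^2)^2$, and $\int_{-1}^1(1-c)(1+c)^2P''_\ell\,\rmd c=4$ for $\ell\ge2$. Hence the coefficient of $P_\ell''$ in $1/(1-c)$ is $2(2\ell+1)(\ell-2)!/(\ell+2)!$. Comparing with (\ref{alpha}) at $v=1$, we find that the multipoles are related by
\be f^{(\ell)}_{AB}=-\frac{(\ell-1)(3\ell^3+17\ell^2+23\ell+12)}{2(2\ell-1)(2\ell+1)(2\ell+3)}\ \mathcal M^{(\ell)}_{AB},\qquad\ell\ge2. \ee
None of these coefficients vanishes, and the one for the quadrupole is $-5/7$. Therefore \emph{the two sets of radiative modes agree if and only if the non-linear memory vanishes.}

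\section{Discussion}
\label{s5}

On any sphere, the TT part of a field differs from its tt projection by an integral with a bounded kernel. The difference at $\scrip$ therefore sees only the late-time scaling limit of the field. For retarded fields the contribution of the past cancels, by Newton's shell theorem, and what remains is determined by the energy that escapes.

This accounts for the different statements in the literature. The usual identification of the two notions is correct for bounded sources in the linearized theory, and at non-zero frequency \cite{cl}. It fails when finitely many bodies fly apart, and in the non-linear theory as soon as the waves produce memory. In these cases the function left undetermined in \cite{ab} is the supertranslation (\ref{alpha}).

We end with three remarks.
\begin{itemize}
\item The acausality of $h^{\TT}_{ij}$ survives at $\scrip$. In a scattering process, the TT wave form at arbitrarily early retarded times is $C^-+f$, and it already encodes the final velocities. There is no paradox, since a detector does not register a constant offset.

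\item The supertranslation (\ref{alpha}) is not the one that relates the intrinsic and canonical frames of Veneziano and Vilkovisky \cite{vv}. Theirs depends covariantly on the incoming momenta. Ours depends on the outgoing momenta and on the choice of time slices. For a single body it vanishes in the rest frame and in no other.

\item In the non-linear theory we have proved (\ref{nonlinear}) only for small vacuum data, with $h_{ij}$ defined in wave coordinates. We expect (\ref{main}) to hold for compact binaries as well, with $\rmd E$ including both the radiation and the recoiling remnant. By section \ref{s2.1}, it would suffice to establish the corresponding scaling limit of the metric.
\end{itemize}

\appendix

\section{Projections of the field of a uniformly moving source}
\label{a1}

We derive (\ref{maxwell}) and (\ref{FAB})--(\ref{pq}) in a form that exhibits the gauge transformation. Equivalent expressions for the projected fields are given in \cite{hnizdo,lsb}.

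Let $0<v<1$, $e=\vv/v$ and $\gamma=(1-v^2)^{-1/2}$. Write $z=x-\vv=\zeta e+z_\perp$ and $b=|z_\perp|$. Put $R=|z|$, $\rho=1/U=(\zeta^2+b^2/\gamma^2)^{1/2}$ and $N=R+\rho$, so that $R-\rho=v^2b^2/N$. Define
\be \Gamma={\rm arsinh}\frac{\gamma\zeta}b-{\rm arsinh}\frac\zeta b,\qquad \chi=\frac{\rho-R-\zeta\Gamma}{v^2}. \ee
Both are smooth for $z\ne0$. Differentiation gives
\be \partial_\zeta\Gamma=\frac1\rho-\frac1R,\qquad\partial_\zeta\chi=-\frac\Gamma{v^2},\qquad\nabla_\perp\chi=-\frac{z_\perp}N,\qquad\Delta\chi=-U. \ee
On the sphere $x=n$ we have $\zeta=c-v$ and $b^2=1-c^2$, and $R$, $\rho$, $N$ reduce to (\ref{abbr}). There, $\Gamma=L-{\rm artanh}\,v$, where
\be \label{L} L=\log\frac{1+R+v}{1+R-v}=\sum_{j\ge0}\frac{v^{j+1}}{j+1}P_j(c),\qquad\frac{\rmd L}{\rmd c}=\frac{v^2}{RN}. \ee
The series follows from $\partial_vL=1/R$. The last equality follows from $\rmd R/\rmd c=-v/R$ and $(1+R)^2-v^2=2N$. Note also that on fields homogeneous of degree zero in $z$, the operator $n\cdot\nabla$ acts as $v\,\partial_\zeta$.

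In Maxwell theory, $\Pi(\vv U)=\vv U+\nabla(\vv\cdot\nabla\chi)=\vv U-\nabla\Gamma/v$. Subtract $P(n)\vv U$. The radial component of the result is $vc/\rho-(1/\rho-1/R)=1/R-1$, and the tangential component is $-DL/v$. This is (\ref{maxwell}), with $\lambda=L/v$.

For gravity we use
\be \Lambda_{ij}{}^{kl}(\hat k)\,v_kv_l=v_iv_j-2(\hat k\cdot\vv)\,v_{(i}\hat k_{j)}+\tfrac12\big[v^2+(\hat k\cdot\vv)^2\big]\hat k_i\hat k_j-\tfrac12\big[v^2-(\hat k\cdot\vv)^2\big]\delta_{ij}. \ee
As a function of $z$, the field $U$ has Fourier transform $\tilde U=4\pi/[k^2-(k\cdot\vv)^2]$. Thus $(\hat k\cdot\vv)^2\tilde U=\tilde U-4\pi/k^2$, and
\be \label{X} X_{ij}:=\Pi(v_iv_jU)=v_iv_jU+2\partial_{(i}\xi_{j)}+\tfrac12\delta_{ij}\Big[\frac{1-v^2}\rho-\frac1R\Big], \ee
where
\be \xi=\vv\,(\vv\cdot\nabla\chi)-\tfrac14\nabla\big[(1+v^2)\chi+\tfrac12R\big]=\frac{1-3v^2}{4v^2}\,\Gamma\,e+\frac{1+v^2}{4N}\,z_\perp-\frac z{8R}. \ee

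On the sphere, the tangential parts of $e$, $z_\perp$ and $z$ are $Dc$, $-c\,Dc$ and $-v\,Dc$. Hence $\xi_A=-\frac14D_A\alpha_0(c)$, where
\be \label{alphaprime} \alpha_0'=\frac{3v^2-1}{v^2}\,\Gamma+(1+v^2)\frac cN-\frac v{2R}. \ee
The radial part of $\xi$ contributes only a trace to $\partial_{(A}\xi_{B)}$, and $(D_AD_Bc)^{\TF}=0$. Therefore
\be F^{\TF}_{AB}=8G\,(D_{(A}\xi_{B)})^{\TF}=-2G\,(D_AD_B\alpha_0)^{\TF}=-\frac{2G\,\alpha_0''}{v^2}\,(v_Av_B)^{\TF}. \ee
Using (\ref{L}) and $\rmd(c/N)/\rmd c=(N+v^2)/(RN^2)$, we find
\be \alpha_0''=v^2\Big[\frac4{RN}+\frac{1+v^2}{RN^2}-\frac1{2R^3}\Big], \ee
which gives (\ref{FAB}).

To obtain the multipoles, differentiate (\ref{L}) and the standard series $\log(2/N)=\sum_{j\ge1}v^jP_j/j$ with respect to $c$, and combine them. This gives
\be \frac1N=\sum_{j\ge1}\frac{v^{j-1}}{j(j+1)}\,P'_j(c). \ee
Insert this, (\ref{L}) and $1/R=\sum_jv^jP_j$ in (\ref{alphaprime}). Then use $(2j+1)P_j=P'_{j+1}-P'_{j-1}$ and $(2j+1)\,cP_j'=jP'_{j+1}+(j+1)P'_{j-1}$. For $\ell\ge2$, the coefficient of $P'_\ell$ is
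\be a_\ell(v)=\frac{8-\ell}{2\ell(2\ell-1)}\,v^\ell+\Big[\frac{v^\ell}{(\ell+1)(\ell+2)}+q_\ell\,v^{\ell+2}\Big], \ee
where the first term comes from $j=\ell-1$ and the bracket from $j=\ell+1$. Collecting terms gives (\ref{pq}). The multipoles $\ell=0,1$ of $\alpha_0$ do not contribute to $f_{AB}$.

It remains to find the radial components, for which $F_{ij}$ and $4G\,X_{ij}$ agree. Denote by a subscript $\perp$ the component along $z_\perp/b$. From (\ref{X}),
\begin{align}
X_{nn}&=\frac{v^2c^2}\rho+\frac{1-v^2}{2\rho}-\frac1{2R}+2v\,n\cdot\partial_\zeta\xi=\rho-R+\frac{v^2}{2R}-\frac{v^2b^2}{4R^3},\\
X_{ee}&=\frac{(1-v^2)^2}{2v^2\rho}+\frac{2v^2-1}{2v^2R}-\frac{b^2}{4R^3},\qquad X_{e\perp}=\zeta b\Big[\frac1{4R^3}-\frac{1-v^2}{2\rho RN}\Big].
\end{align}
The first line is (\ref{Fnn}). The second gives
\be X_{ne}=c\,X_{ee}+b\,X_{e\perp}=\frac{1-v^2}{2v}\Big(1-\frac1R\Big)+\frac c{2R}-\frac{vb^2}{4R^3}. \ee
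By rotation and reflection symmetry about $e$, the vector $X_{nA}$ is parallel to $D_Ac$. Since $e=cn+Dc$ and $|Dc|^2=b^2$, we have $X_{nA}=(X_{ne}-c\,X_{nn})\,D_Ac/b^2$. Using $R-\rho=v^2b^2/N$, this is (\ref{FnA}).

\end{document}
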